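\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\dl}{\frac{d\lambda}{\lambda}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Finite-Sample Validity of the Self--Liang Calibration\\ for a Variance Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood ratio statistic for a zero variance component is routinely referred to the equal mixture of $\chi^2_0$ and $\chi^2_1$. The limit theorem behind this practice fails for many common designs, and numerical work has long suggested that the test is then conservative. We prove this for Gaussian linear mixed models with one variance component and known error covariance. For every design and every sample size, the likelihood ratio statistic and its restricted version are stochastically smaller than the mixture. The bound cannot be improved. It covers heterogeneity tests in random-effects meta-analysis and the limit laws of Crainiceanu and Ruppert for the restricted statistic. It also shows that a null variance component is estimated as zero with probability at least $1/2$. If the error variance is estimated, we show that the inequality fails at extreme levels. The restricted test nevertheless keeps its level asymptotically, uniformly over all designs, as the residual degrees of freedom grow.
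\end{abstract}

\tableofcontents

\section{Introduction} \label{sec1}
Deciding whether a random effect is present is a basic task in the analysis of linear mixed models. It arises in testing for heterogeneity in a meta-analysis, for area effects in a survey, or for a departure from a polynomial in spline regression. The null value lies on the boundary of the parameter space. Following \citet{Chernoff}, \citet{SelfLiang} and \citet{StramLee}, the likelihood ratio statistic is therefore usually compared with the law $\frac12\chi^2_0+\frac12\chi^2_1$. We call this the Self--Liang calibration.

Its justification requires information from many independent units, none of which dominates. \citet{CR} showed that other limits appear when the number of random effects stays bounded, and that these limits depend on the design through a list of eigenvalues. In their examples the mass at zero exceeds $1/2$ and the Self--Liang critical values are too large. Similar numerical findings are reported by \citet{PinheiroBates} and \citet{Greven}, and by \citet{Viechtbauer} for meta-analysis. The calibration is consequently widely regarded as conservative. Whether this is true for all designs has, to our knowledge, remained open. The only case for which we know a proof is that of equal eigenvalues, where it follows from an inequality of \citet{HT} for the gamma distribution.

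We answer the question as follows. First, if the error covariance is known, the calibration is conservative for every design, every sample size and every level. Second, the same inequality holds for all the Crainiceanu--Ruppert limit laws of the restricted statistic. It also gives finite-sample guarantees for the variance estimator and for the lower profile likelihood confidence limit. Third, if the error variance is estimated, the inequality is false far in the tail. For the restricted test it is restored in the limit of many residual degrees of freedom, with no assumption on the number of random effects or on balance.

With unequal eigenvalues the statistic has no closed form, and the likelihood may have several local maxima. Our proof bounds the expected number of upcrossings of the likelihood process. An integration by parts and a sign-change argument reduce this bound to a deterministic inequality, which we prove with an explicit potential function.

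Section \ref{sec2} introduces the model and recalls the balanced case. Section \ref{sec3} contains the main theorem and the three lemmas on which it rests. Examples follow in Section \ref{sec4}, and Section \ref{sec5} treats an estimated error variance. Section \ref{sec6} discusses the scope of the results. The longer proofs are collected in Section \ref{sec7}.

\section{Notation and preliminaries} \label{sec2}
We observe
\begin{equation} \label{model}
Y\sim\mathcal N_N\bigl(X\gamma,\ \sigma^2(V+\lambda M)\bigr),\qquad \lambda\ge0,
\end{equation}
and test $H_0:\lambda=0$. The matrices $X$, $V$ and $M$ are known, $V$ is positive definite, and $M$ is positive semidefinite. Typically $M=ZZ^\top$ for a random-effects design matrix $Z$. The vector $\gamma$ is unknown. The scale $\sigma^2$ is known until Section \ref{sec5}.

Let $n=N-\operatorname{rank}X$. Choose an $N\times n$ matrix $C$ with
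\[
C^\top X=0,\qquad C^\top VC=I_n,\qquad C^\top MC=\operatorname{diag}(\mu_1,\dots,\mu_n).
\]
The eigenvalues $\mu_j$ are non-negative, and we assume that they are not all zero. The restricted likelihood is the likelihood of $w=C^\top Y/\sigma$, whose coordinates are independent $\mathcal N(0,1+\lambda\mu_j)$ variables. The restricted likelihood ratio statistic is thus
\begin{equation} \label{T}
T=\sup_{\lambda\ge0}\ \sum_{j=1}^n\Bigl\{\frac{\lambda\mu_j}{1+\lambda\mu_j}\,w_j^2-\log(1+\lambda\mu_j)\Bigr\}.
\end{equation}
Unless stated otherwise, $\PP$ and $\E$ refer to $H_0$, under which the $w_j$ are standard normal.

The ordinary likelihood ratio statistic $T_{\rm ML}$ has the same form, with $\sum_j\log(1+\lambda\mu_j)$ replaced by $\log\det(I_N+\lambda V^{-1/2}MV^{-1/2})$. The columns of $V^{1/2}C$ are orthonormal, so by eigenvalue interlacing the second quantity is at least as large as the first. Hence
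\begin{equation} \label{ML}
0\le T_{\rm ML}\le T .
\end{equation}

Write $\Pb$ for the standard normal survival function. The Self--Liang law gives mass $\Pb(\sqrt x)$ to $(x,\infty)$ for every $x\ge0$. If the non-zero eigenvalues are all equal, then $T$ is the squared positive part of the signed likelihood root of a gamma variable. That root is stochastically smaller than a standard normal variable, which gives the following result. We do not use it below.

\begin{theorem}[\citealp{HT}] \label{thm-HT}
If all non-zero $\mu_j$ are equal, then $\PP(T>x)\le\Pb(\sqrt x)$ for all $x\ge0$.
\end{theorem}

\section{Type I error control for arbitrary designs} \label{sec3}

\begin{theorem}[Self--Liang bound] \label{thm-main}
For every $n$, all $\mu_1,\dots,\mu_n\ge0$ and every $x\ge0$,
\begin{equation} \label{main}
\PP(T_{\rm ML}>x)\ \le\ \PP(T>x)\ \le\ \Pb(\sqrt x).
\end{equation}
For each $x$, the supremum of $\PP(T>x)$ over all designs equals $\Pb(\sqrt x)$.
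\end{theorem}

The proof has three parts. To state them, let $G_j=w_j^2/2$. These are independent gamma variables with shape $1/2$ and scale $1$. Define the following functions of $\lambda>0$:
\begin{gather*}
a_j=\frac{\lambda\mu_j}{1+\lambda\mu_j},\qquad b_j=1-a_j,\qquad
\Lambda=\frac12\sum_j\log(1+\lambda\mu_j),\\
A=\frac12\sum_ja_j,\qquad I=\frac12\sum_ja_j^2,\qquad B_v=v+\Lambda-A\quad(v>0),\\
S=\sum_ja_j\bigl(G_j-\tfrac12\bigr),\qquad c_j=\E\bigl[(G_j-\tfrac12)\one\{S>0\}\bigr].
\end{gather*}
We write $D=\lambda\,d/d\lambda$. Then
\begin{equation} \label{basic}
Da_j=a_jb_j,\qquad D\Lambda=A,\qquad DB_v=I,\qquad B_v\ge v+I/2,
\end{equation}
where the last relation follows from $-\log(1-a)-a\ge a^2/2$. Angle brackets denote the weighted average
\[
\av{f(a)}=\sum_ja_j^2f(a_j)\Big/\sum_ja_j^2 .
\]

The first lemma bounds the tail of $T$ in terms of the numbers $c_j$. It starts from an upcrossing count, a device used for likelihood ratio processes by \citet{Davies}.

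\begin{lemma}[Crossing bound] \label{lem-cross}
For every $y\ge0$,
\[
\PP(T>2y)\le\int_y^\infty e^{-v}\int_0^\infty\frac1{B_v}\sum_ja_jc_j\Bigl(a_j-1+\frac I{B_v}\Bigr)_+\dl\,dv .
\]
\end{lemma}

If the $G_j$ were normal with the same mean and variance, then $c_j$ would equal $a_j/(2\sqrt{2\pi I})$. The second lemma says that these Gaussian values give an upper bound in every sum with increasing weights.

\begin{lemma}[Gaussian comparison] \label{lem-comp}
For every $\lambda>0$ and every non-decreasing $f:[0,\infty)\to[0,\infty)$,
\[
\sum_ja_jc_jf(a_j)\le\sqrt{\frac I{2\pi}}\ \av{f(a)} .
\]
\end{lemma}

The third lemma is deterministic.

\begin{lemma}[Integral inequality] \label{lem-det}
For every $v>0$,
\[
\int_0^\infty\frac{\sqrt I}{B_v}\,\Bigl\langle\Bigl(a-1+\frac I{B_v}\Bigr)_+\Bigr\rangle\dl\le\frac1{\sqrt{2v}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply the three lemmas in turn, with $f(a)=(a-1+I/B_v)_+$. This gives
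\[
\PP(T>2y)\le\int_y^\infty\frac{e^{-v}}{\sqrt{4\pi v}}\,dv=\Pb(\sqrt{2y}).
\]
Together with \eqref{ML} this proves \eqref{main}.

For sharpness let $x>0$ and $\mu_j=n^{-1/2}$ for all $j$. As $n\to\infty$, the sum in \eqref{T} at $\lambda=\sqrt{2x}$ converges in law to $\mathcal N(-x,4x)$. This law gives mass $\Pb(\sqrt x)$ to $(x,\infty)$. The case $x=0$ follows by monotonicity.
\end{proof}

Taking $x=0$ gives a statement about estimation.

\begin{corollary} \label{cor-zero}
Under $H_0$, with probability at least $1/2$, the value $\lambda=0$ is a global maximizer of both the profile likelihood and the restricted likelihood.
\end{corollary}

The theorem also applies away from the boundary. For $r>0$, let $\mathcal C_r$ be the set of those $\lambda\ge0$ at which the restricted log-likelihood is within $r^2/2$ of its maximum.

\begin{corollary} \label{cor-ci}
If the true parameter is $\lambda_0\ge0$, then $\mathcal C_r$ lies entirely to the right of $\lambda_0$ with probability at most $\Pb(r)$. The same holds for the set defined by the profile likelihood.
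\end{corollary}

\begin{proof}
On this event the maximizer exceeds $\lambda_0$, and $\lambda_0\notin\mathcal C_r$. Hence the test statistic of model \eqref{model}, with $V$ replaced by $V+\lambda_0M$, exceeds $r^2$. Apply Theorem \ref{thm-main} to that model.
\end{proof}

\section{Examples: Meta-analysis and few random effects} \label{sec4}

\subsection{Random-effects meta-analysis}
In the normal random-effects model, study $i$ reports $Y_i\sim\mathcal N(x_i^\top\gamma,\ v_i+\tau^2)$, independently of the other studies, and the sampling variances $v_i$ are known. The small area model of \citet{FayHerriot} has the same form. This is \eqref{model} with $\sigma=1$, $V=\operatorname{diag}(v_i)$, $M=I_N$ and $\lambda=\tau^2$.

By Theorem \ref{thm-main}, rejecting homogeneity when $T$ or $T_{\rm ML}$ exceeds $2.706$ has size at most $0.05$. This holds for any number of studies, any sampling variances and any covariates. The ordinary $\chi^2_1$ critical value at nominal level $\alpha$ gives size at most $\alpha/2$. By Corollary \ref{cor-ci}, the lower limit of the $95\%$ profile likelihood interval for $\tau^2$ of \citet{HardyThompson} exceeds the true value with probability at most $0.025$.

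\subsection{Few groups and penalized splines}
Suppose that $\sigma^2$ is estimated and that the number of random effects stays fixed as the sample grows. Examples are a one-way layout with a fixed number of groups and a penalized spline with a fixed number of knots. If the suitably normalized eigenvalues converge, then the restricted statistic converges in law to a variable of the form \eqref{T}; see \citet{CR}. Theorem \ref{thm-main} shows that every such limit is stochastically smaller than the Self--Liang law.

The difference can be large. With a single non-zero eigenvalue, $T=(w_1^2-1-\log w_1^2)\one\{w_1^2>1\}$. The mass at zero is then $0.683$, and the nominal $5\%$ test has size about $0.020$.

\section{Estimated error variance} \label{sec5}
If $\sigma^2$ is unknown, the restricted likelihood ratio statistic is $\widetilde T=\sup_{\lambda\ge0}\widetilde L(\lambda,w)$, where
\begin{equation} \label{Ltilde}
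\widetilde L(\lambda,w)=n\log\frac{\sum_jw_j^2}{\sum_jw_j^2/(1+\lambda\mu_j)}-\sum_j\log(1+\lambda\mu_j);
\end{equation}
see \citet{CR}. We assume that the $\mu_j$ are not all equal, since otherwise $\widetilde T=0$. With $\bar\mu$ denoting their mean, put
\[
\kappa=\frac{\bar\mu-\min_j\mu_j}{\{\sum_j(\mu_j-\bar\mu)^2\}^{1/2}} .
\]
Let $\nu$ be the number of zero eigenvalues. For $M=ZZ^\top$ this is $N-\operatorname{rank}(X,Z)$, the number of residual degrees of freedom. If $\nu\ge1$, then $\kappa\le\nu^{-1/2}$.

\begin{theorem}[Estimated scale] \label{thm-scale} $ $
\begin{enumerate}
\item[(a)] For every design and every $x\ge0$, we have $\PP(\widetilde T>x)\le e^{-x/2}$.
\item[(b)] If $\nu\ge1$, then $\liminf_{x\to\infty}e^{x/2}\,\PP(\widetilde T>x)>0$. In particular, $\PP(\widetilde T>x)>\Pb(\sqrt x)$ for all large $x$.
\item[(c)] For every $x>0$,
\[
\lim_{\kappa_0\downarrow0}\ \sup_{\kappa\le\kappa_0}\PP(\widetilde T>x)=\Pb(\sqrt x),
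\]
where the supremum runs over designs of all sizes.
\end{enumerate}
\end{theorem}

By part (a), $\chi^2_2$ critical values are always valid. By part (b), the assumption of a known scale cannot be dropped from Theorem \ref{thm-main}. Part (c) shows that, at a fixed level below $1/2$, any excess size of the Self--Liang test vanishes as $\nu\to\infty$. The number of random effects may stay bounded or grow at any rate, and the group sizes may be arbitrarily unequal.

\section{Discussion} \label{sec6}
For one Gaussian variance component with known error covariance, the Self--Liang law is the exact upper envelope of the null distributions of $T$. It is approached by large balanced designs. The results concern validity only. As Section \ref{sec4} shows, the calibration can give away much of the level, and simulating the exact null law as in \citet{CR} remains preferable when power matters.

The proofs use normality. In meta-analysis they also rely on the usual convention that the sampling variances are known. Part (c) of Theorem \ref{thm-scale} gives no rate, and it does not cover the unrestricted likelihood with estimated scale. We have not treated models with further unknown variance components, or the upper confidence limit for $\lambda$.

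\section{Proofs} \label{sec7}

\subsection*{Proof of Lemma \ref{lem-cross}}
It suffices to prove the bound for almost every $y>0$. The general case follows along a sequence decreasing to $y$.

\emph{Counting upcrossings.} Put $\ell(\lambda,G)=\sum_ja_jG_j-\Lambda$, so that $T=2\sup_\lambda\ell(\lambda,G)$. Let $N(y)$ be the number of $\lambda>0$ with $\ell=y$ and $D\ell>0$. By Sard's theorem and Fubini's theorem, almost every $y$ is almost surely not a critical value of $\ell(\cdot,G)$. For such $y>0$ we have $\PP(T>2y)\le\E N(y)$, because $\ell(0,G)=0$.

Let $G^\lambda_j=(1+\lambda\mu_j)G_j$ and
\[
F=\lambda\sum_j\mu_jG_j-\Lambda .
\]
At the point $(\lambda,G^\lambda)$, the function $\ell$ equals $F$ and $\lambda\,\partial_\lambda\ell$ equals $S$. The density of $G^\lambda$ relative to the law of $G$ is $e^{\ell(\lambda,\cdot)}$. For measurable $\phi\ge0$ vanishing on $(-\infty,0]$, the area formula and a change of measure therefore give
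\[
\int\phi(y)\,\E N(y)\,dy=\E\int_0^\infty\phi(\ell)(D\ell)_+\dl=\E\int_0^\infty\phi(F)e^{-F}S_+\dl .
\]
The function $\lambda\mapsto F$ is convex, vanishes at $0$ and tends to infinity. So for $y>0$ there is a unique $\lambda_y$ with $F=y$, and $F>y$ exactly when $\lambda>\lambda_y$. Moreover, $DF=F+\Lambda-A=B_F$. Substituting $y=F$, we obtain for almost every $y>0$
\begin{equation} \label{rice}
\E N(y)=e^{-y}\,\E\bigl[(S_+/B_y)(\lambda_y)\bigr].
\end{equation}

\emph{A divergence identity.} Fix such a $y$ and define
\[
\omega(t)=e^{-t}\one\{t>y\},\qquad
Q(\lambda,t)=\int_y^{t\vee y}\frac{e^{-v}}{B_v}\,dv,\qquad
\dot Q(\lambda,t)=-\int_y^{t\vee y}\frac{Ie^{-v}}{B_v^2}\,dv .
\]
Thus $\dot Q=\lambda\,\partial_\lambda Q$. From now on these three functions are evaluated at $t=F$. For $\lambda>\lambda_y$ put
\[
\Xi=S_+\,(Q+\omega/B_F).
\]
As $\lambda\downarrow\lambda_y$, $\Xi$ tends to $e^{-y}(S_+/B_y)(\lambda_y)$. As $\lambda\to\infty$ it tends to $0$, since $S$ is bounded in $\lambda$ and $\Lambda-A\to\infty$.

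Let $U=\sum_ja_j^2G_j$. We have $DS=\sum_ja_jb_j(G_j-\frac12)=S-U+I$, and the total derivative of $B_F$ is $D(B_F)=B_F+I$. Hence, for almost all $\lambda>\lambda_y$,
\begin{equation} \label{DXi}
D\Xi=\one\{S>0\}\Bigl\{Q\,DS+S\dot Q-\frac{\omega(U-I)}{B_F}-\frac{\omega SI}{B_F^2}\Bigr\}.
\end{equation}
We read both sides as zero for $\lambda<\lambda_y$. Each of the four terms is integrable with respect to $\PP\otimes d\lambda/\lambda$. For the first, use $Q\le1/y$ and $a_jb_j=Da_j$. For the second, use $|\dot Q|\le I/B_y^2=-D(1/B_y)$. For the last two, use $d\lambda/\lambda=dF/B_F$ and $B_F\ge y$. So \eqref{rice} becomes
\begin{equation} \label{rice2}
\E N(y)=-\int_0^\infty\E[D\Xi]\dl .
\end{equation}

Put $g_j=a_j(b_jQ+\dot Q)$, and write $\partial_j$ for the derivative in $G_j$. We have $\partial_jF=\lambda\mu_j$, $a_jb_j\lambda\mu_j=a_j^2$ and $\sum_ja_j\lambda\mu_jG_j=B_F-S$. Therefore
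\[
\sum_j(G_j-\tfrac12)g_j=Q\,DS+S\dot Q,\qquad
\sum_jG_j\partial_jg_j=\frac{\omega U}{B_F}-\frac{\omega I(B_F-S)}{B_F^2}.
\]
Comparison with \eqref{DXi} yields
\begin{equation} \label{div}
D\Xi=\one\{S>0\}\sum_j\bigl\{(G_j-\tfrac12)g_j-G_j\partial_jg_j\bigr\}.
\end{equation}

\emph{Integration by parts.} Let $q(z)=\sqrt{z/\pi}\,e^{-z}$. The density of $G_j$ is $q(z)/z$, and $q'(z)=-(z-\frac12)q(z)/z$. For bounded Lipschitz $g$ and $z_0\ge0$ it follows that
\[
\E\bigl[\one\{G_j>z_0\}\{(G_j-\tfrac12)g(G_j)-G_jg'(G_j)\}\bigr]=q(z_0)g(z_0).
\]
Fix $\lambda$ and an index $j$ with $a_j>0$. Given the other coordinates, the event $\{S>0\}$ has the form $\{G_j>z_j\}$ with $z_j\ge0$. Taking $g=1$ shows that $c_j=\E q(z_j)$. Taking $g=g_j$ shows that the $j$th term of \eqref{div} has expectation $\E[q(z_j)\,g_j|_{G_j=z_j}]$. Whatever the value of $F$,
\[
-g_j=a_j\int_y^{F\vee y}\frac{e^{-v}}{B_v}\Bigl(\frac I{B_v}-b_j\Bigr)dv
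\le a_j\int_y^\infty\frac{e^{-v}}{B_v}\Bigl(a_j-1+\frac I{B_v}\Bigr)_+dv .
\]
The right-hand side is not random. Inserting this bound into \eqref{rice2} and exchanging the integrals proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem-comp}}
We use the theorem of \citet{Yamazato} that every self-decomposable law on the line is unimodal. Gamma and normal laws are self-decomposable, and the class is closed under affine maps and convolution. The device of adding an exponential summand to a gamma sum and appealing to unimodality appears in \citet{Bock} and \citet{SB}. The sign-change argument is classical \citep{Karlin}; \citet{BD} use it in the same form for Laplace mixtures.

Let $Z_0$ be standard normal and $E_0$ standard exponential, independent of each other and of $G$. For $\tau>0$, the variable $W=S+\tau Z_0$ has a smooth, positive, unimodal density $p$. Put $\rho(a)=\E\,p(-aE_0)$. The size-biased version of $G_j$ has the law of $G_j+E_0$. Hence, for bounded $\phi$,
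\begin{equation} \label{bias}
\E[(G_j-\tfrac12)\phi(W)]=\tfrac12\,\E[\phi(W+a_jE_0)-\phi(W)].
\end{equation}
With $\phi=\one_{(0,\infty)}$ this gives
\begin{equation} \label{cj}
\E[(G_j-\tfrac12)\one\{W>0\}]=\frac12\int_0^\infty p(-z)\,\PP(a_jE_0>z)\,dz=\frac{a_j\rho(a_j)}2 .
\end{equation}
Next take $\phi$ smooth with compact support. Multiply \eqref{bias} by $a_j$, sum over $j$, and add $\E[\tau Z_0\phi(W)]=\tau^2\E\phi'(W)$. This shows that
\[
zp(z)=\tfrac12\sum_ja_j\{\E\,p(z-a_jE_0)-p(z)\}-\tau^2p'(z).
\]
At $z=0$ we get
\begin{equation} \label{zero}
\tfrac12\sum_ja_j\{\rho(a_j)-p(0)\}=\tau^2p'(0).
\end{equation}

\emph{A single sign change.} We claim that for each $c\in(0,p(0)]$ there is $a_*\in[0,\infty)$ with
\begin{equation} \label{sc}
\rho(a)\ge c\quad(0<a<a_*),\qquad \rho(a)\le c\quad(a>a_*).
\end{equation}
By unimodality there is $z_*\ge0$ such that $p(-z)-c$ is non-negative on $[0,z_*]$ and negative beyond $z_*$. Therefore
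\[
ae^{z_*/a}\{\rho(a)-c\}=\int_0^\infty\{p(-z)-c\}\,e^{(z_*-z)/a}\,dz
\]
is non-increasing in $a$. It is negative for large $a$, because $\rho(a)\le1/a$. This proves \eqref{sc}.

We deduce that
\begin{equation} \label{star}
\av{\rho(a)}\le p(0).
\end{equation}
If $p'(0)>0$, then $p\le p(0)$ on $(-\infty,0]$, and \eqref{star} is immediate. If $p'(0)\le0$, then \eqref{sc} with $c=p(0)$ and \eqref{zero} give
\[
\sum_ja_j^2\{\rho(a_j)-p(0)\}\le a_*\sum_ja_j\{\rho(a_j)-p(0)\}\le0 .
\]

By \eqref{star} we may now apply \eqref{sc} with $c=\av{\rho(a)}$. Since $f$ is non-decreasing,
\[
\av{\rho(a)f(a)}-\av{\rho(a)}\av{f(a)}=\bigl\langle\{\rho(a)-c\}\{f(a)-f(a_*)\}\bigr\rangle\le0 .
\]
By \eqref{cj}, $I\av{\rho(a)}=\E[S\one\{W>0\}]$. Multiply the last display by $I$, use \eqref{cj} again, and let $\tau\downarrow0$. The result is
\begin{equation} \label{cheb}
\sum_ja_jc_jf(a_j)\le\E[S_+]\,\av{f(a)} .
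\end{equation}

\emph{The Gaussian constant.} For $0<\varphi<\pi/2$ let $W_\varphi=S\sin\varphi+\sqrt I\,Z_0\cos\varphi$, with density $p_\varphi$. Inequality \eqref{star}, applied with the weights $a_j\sin\varphi$, says that $\E[S\one\{W_\varphi>0\}]\le I\,p_\varphi(0)\sin\varphi$. Also $\E[Z_0\one\{W_\varphi>0\}]=\sqrt I\,p_\varphi(0)\cos\varphi$. Hence
\[
\frac d{d\varphi}\E(W_\varphi)_+=\cos\varphi\ \E[S\one\{W_\varphi>0\}]-\sqrt I\sin\varphi\ \E[Z_0\one\{W_\varphi>0\}]\le0 .
\]
Comparing the two endpoints gives $\E S_+\le\sqrt{I/(2\pi)}$. With \eqref{cheb} this proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem-det}}
Fix $v$ and put
\[
\theta=\sqrt I,\qquad\beta=I/B_v\in(0,2),\qquad\varepsilon=1-\beta,\qquad u=\sqrt{\beta/(2-\beta)},\qquad b=1-a .
\]
We construct a continuous, piecewise $C^1$ function $\Psi\ge0$ of $\lambda$ such that
\begin{equation} \label{goal}
\Psi(0+)=\frac1{\sqrt{2v}},\qquad \theta\,D\Psi+\beta\av{(a-\varepsilon)_+}\le0 .
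\end{equation}
The integrand in the lemma is $\beta\av{(a-\varepsilon)_+}/\theta$, so the lemma follows by integrating \eqref{goal}.

\emph{The potential.} Define
\begin{gather*}
\chi(a)=\sum_{i\ge0}\frac{a^i}{i+3},\qquad
h_1=\frac23\Bigl(\frac\beta2\Bigr)^{3/2}a,\qquad h_2=u^3a\chi(a),\\
K(\beta)=\frac{\beta-u^3}{2-\beta},\qquad
H(\beta)=\frac23\Bigl(\frac38\Bigr)^{3/2}+\int_{3/4}^\beta\frac{K(t)}t\,dt .
\end{gather*}
Set $\Psi=\av{f(a,\beta)}/\theta$, where
\[
f(a,\beta)=\begin{cases}
u+\min(h_1,h_2),&\beta\le3/4,\\
u+H(\beta)a,&3/4\le\beta\le1,\\
\beta+H(1)a,&\beta\ge1.
\end{cases}
\]
At $\beta=3/4$ we have $h_2/h_1\ge\frac12(8/5)^{3/2}>1$, so $f$ is continuous. For $\beta\le1$ we have $u^3\le u^2\le\beta$, so $K\ge0$ and $f\ge0$. Each switch between formulas is described by a real-analytic equation in $\lambda$ which fails for small $\lambda$. The switching points are therefore isolated, and $\Psi$ is piecewise $C^1$. As $\lambda\downarrow0$, we have $u/\theta=(2B_v-I)^{-1/2}\to(2v)^{-1/2}$ and $h_1/\theta\to0$. This is the first half of \eqref{goal}.

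By \eqref{basic}, $D\theta=\theta(1-\av a)$ and $D\beta=\beta(2-\beta-2\av a)$. For any differentiable $h(a,\beta)$ it follows that
\begin{equation} \label{gen}
\theta\,D\bigl(\av h/\theta\bigr)=\av{\mathcal Lh}+\av a\av{\mathcal Mh},
\end{equation}
where
\[
\mathcal Lh=ab\,\partial_ah-(1+2a)h+\beta(2-\beta)\partial_\beta h,\qquad
\mathcal Mh=3h-2\beta\,\partial_\beta h .
\]
Note that $\beta(2-\beta)\,du/d\beta=u$. For $h=u$, the right-hand side of \eqref{gen} equals $-u^3\av a$. For $h=\beta$, it equals $-\beta\av{a-\varepsilon}$.

\emph{Case $\beta>1$.} Here $(a-\varepsilon)_+=a-\varepsilon$. By \eqref{gen},
\[
\theta\,D\Psi+\beta\av{(a-\varepsilon)_+}=-3H(1)\{\av{a^2}-\av a^2\}\le0 .
\]

\emph{Case $3/4<\beta<1$.} For $h=H(\beta)a$ we find
\[
\mathcal Lh=(\beta-u^3)a-3Ha^2,\qquad\mathcal Mh=(3H-2K)a .
\]
Both $u^3$ and $u^3/\beta$ increase with $\beta$, and $u^3=(3/5)^{3/2}>0.4647$ at $\beta=3/4$. On the present range this gives
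\[
2u^3\ge\beta,\qquad (2-\beta)^2K'=2-u^3-3u^3/\beta<0 .
\]
Thus $2K\le2K(3/4)<0.457$, whereas $3H\ge2(3/8)^{3/2}>0.459$. So $3H-2K>0$, and we may use $\av a^2\le\av{a^2}$ in \eqref{gen}. It then suffices to show that
\[
\beta(a-\varepsilon)_++(\beta-2u^3)a-2Ka^2\le0\qquad(0\le a\le1).
\]
For $a\le\varepsilon$ this follows from $2u^3\ge\beta$. For $a>\varepsilon$, maximizing the quadratic in $a$ bounds the left-hand side by
\[
\frac{(\beta-u^3)^2}{2K}-\beta\varepsilon=\frac{\beta^2-u^3(2-\beta)}2
=\frac{\beta^2}2\Bigl\{1-\frac1{\sqrt{\beta(2-\beta)}}\Bigr\}\le0 .
\]

\emph{Case $\beta<3/4$.} Put $z=\sqrt{\beta/2}$ and $R=(1-z^2)^{-3/2}$, so that $u^3=z^3R$. Using $\{a^3\chi(a)\}'=a^2/b$, we find
\[
\mathcal Lh_1=2z^3a(b-z^2),\qquad\mathcal Mh_1=0,\qquad
\mathcal Lh_2=u^3a,\qquad\mathcal Mh_2=-3u^2h_2\le0 .
\]
By \eqref{gen} it suffices to show, for $0<a<1$ and for whichever $h_i$ is the smaller, that
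\begin{equation} \label{point}
\beta(a-\varepsilon)_+-u^3a+\mathcal Lh_i\le0 .
\end{equation}

Suppose first that $h_2\le h_1$, that is, $R\chi(a)\le2/3$. Then \eqref{point} holds provided $a\le\varepsilon$. Since $1-z^2=(1+\varepsilon)/2$ and $t^{3/2}\le(t+t^2)/2$,
\[
\chi(a)\le\frac2{3R}\le\frac14+\frac\varepsilon3+\frac{\varepsilon^2}{12}
<\frac13+\frac\varepsilon4+\frac{\varepsilon^2}5\le\chi(\varepsilon).
\]
As $\chi$ is increasing, $a<\varepsilon$.

Suppose now that $h_1\le h_2$. Since $\chi(a)\le1/(3b)$, we have $R\ge2b$. This gives \eqref{point} for $a\le\varepsilon$. For $a>\varepsilon$ we have $a-\varepsilon=2z^2-b$, and the left-hand side of \eqref{point} equals
\[
-z^3\{\Gamma a-2kb+2b^2\},\qquad\text{where}\quad\Gamma=R+2z^2-4z,\quad k=\frac{(2z-1)(z+1)}z .
\]
It remains to show that the expression in braces is non-negative.

Let $z\le1/2$, so that $k\le0$. The function $R$ is convex in $z$, and its tangent at $z=1/\sqrt5$ is $(5\sqrt5+75z)/32$. Hence
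\[
\Gamma\ge2z^2-\frac{53}{32}z+\frac{5\sqrt5}{32}>0,
\]
because $53^2<1280\sqrt5$. This settles the range $z\le1/2$.

Finally let $z=1/2+\eta$, where $0<\eta<\sqrt{3/8}-1/2<0.115$. Put $\xi=10\eta/3$. We claim that
\begin{equation} \label{two}
\Gamma\ge2\xi^2,\qquad k\le\xi(2-\xi).
\end{equation}
All derivatives of $R$ are positive on $(0,1)$. At $z=1/2$ we have $R=8/(3\sqrt3)$, $R'=2R$ and $R''=32R/3$. Taylor's formula therefore gives
\[
\Gamma-2\xi^2\ge0.039+1.07\eta-12.03\eta^2 .
\]
The right-hand side is concave, and it is positive at $\eta=0$ and at $\eta=0.115$. This proves the first inequality in \eqref{two}. Since $k=2\eta+4\eta/(1+2\eta)$, the second is equivalent to
\[
\frac4{1+2\eta}\le\frac{14}3-\frac{100}9\,\eta .
\]
The left-hand side is convex, and the inequality holds at $\eta=0$ and at $\eta=1/8$. So \eqref{two} is proved, and it yields
\[
\Gamma a-2kb+2b^2\ge2\xi^2(1-b)-2\xi(2-\xi)b+2b^2=2(\xi-b)^2\ge0 .
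\]
Thus \eqref{goal} holds in all three cases. \qed

\subsection*{Proof of Theorem \ref{thm-scale}}
\emph{Part (a).} We prove a maximal inequality of Ville's type by a telescoping argument like that of \citet{BY}. Put $w_j^\lambda=(1+\lambda\mu_j)^{1/2}w_j$. The function $\widetilde L(\lambda,w)$ depends on $w$ only through its direction. Moreover, $\exp\{\widetilde L(\lambda,\cdot)/2\}$ is the density of the direction of $w^\lambda$ relative to the uniform law.

For fixed $\lambda'$, the map $\lambda\mapsto\widetilde L(\lambda',w^\lambda)$ is non-decreasing. Indeed, the derivative in $\lambda$ of
\[
\sum_j\frac{1+\lambda\mu_j}{1+\lambda'\mu_j}\,w_j^2\Big/\sum_j(1+\lambda\mu_j)w_j^2
\]
has the sign of the covariance of $\mu_j$ and $(1+\lambda'\mu_j)^{-1}$ under weights proportional to $w_j^2$. This covariance is non-positive.

Take a grid $0\le\lambda_0<\dots<\lambda_m$. Let $\mathcal A_i$ be the set of $w$ with $\widetilde L(\lambda_l,w)\le x$ for all $l\le i$. Then
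\begin{align*}
\PP(w\in\mathcal A_{i-1}\setminus\mathcal A_i)
&\le e^{-x/2}\{\PP(w^{\lambda_i}\in\mathcal A_{i-1})-\PP(w^{\lambda_i}\in\mathcal A_i)\}\\
&\le e^{-x/2}\{\PP(w^{\lambda_{i-1}}\in\mathcal A_{i-1})-\PP(w^{\lambda_i}\in\mathcal A_i)\}.
\end{align*}
Sum over $i$ and let the grids increase to a dense subset of $[\lambda_0,\infty)$. This gives
\begin{equation} \label{ville}
\PP\Bigl(\widetilde L(\lambda_0,w)\le x<\sup_{\lambda\ge\lambda_0}\widetilde L(\lambda,w)\Bigr)
\le e^{-x/2}\,\PP\bigl(\widetilde L(\lambda_0,w^{\lambda_0})\le x\bigr).
\end{equation}
The choice $\lambda_0=0$ proves (a).

\emph{Part (b).} The ratio $\Delta=\sum_{j:\mu_j=0}w_j^2/\sum_jw_j^2$ has the beta law with parameters $\nu/2$ and $(n-\nu)/2$. At $\lambda=1/\Delta$, the ratio in \eqref{Ltilde} is at least a constant times $1/\Delta$, and $1+\lambda\mu_j\le(1+\mu_j)/\Delta$. Hence $\widetilde T\ge\nu\log(1/\Delta)-c$, with a constant $c$ depending on the design. Since $\PP(\Delta<t)$ is of exact order $t^{\nu/2}$ as $t\downarrow0$, the first claim follows. The second holds because $\Pb(\sqrt x)=o(e^{-x/2})$.

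\emph{Part (c).} Consider a sequence of designs with $\kappa\to0$. We first show that $\limsup\PP(\widetilde T>x)\le\Pb(\sqrt x)$. In doing so we may pass to subsequences.

The value of \eqref{Ltilde} does not change when all the numbers $1+\lambda\mu_j$ are multiplied by a common factor. Subtracting $\min_j\mu_j$ from every eigenvalue therefore cannot decrease $\widetilde T$, and it leaves $\kappa$ unchanged. So assume $\min_j\mu_j=0$, and rescale so that $\delta_j=\mu_j-\bar\mu$ satisfies $\sum_j\delta_j^2=1$. Then
\[
\bar\mu=\kappa,\qquad \sum_j\delta_j=0,\qquad-\kappa\le\delta_j\le1 .
\]
Also $1\le\sum_j|\delta_j|\le2n\kappa$, so $n\to\infty$. With $t=\lambda/(1+\lambda\kappa)\in[0,1/\kappa)$, the numbers $1+\lambda\mu_j$ are proportional to $1+t\delta_j$. Fix $t_0>0$, assume $\kappa t_0\le1/2$, and let $\lambda_0$ correspond to $t_0$.

Consider first the range $t\le t_0$, and put
\[
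L(t,\delta)=\sum_j\Bigl\{\frac{t\delta_j}{1+t\delta_j}\,w_j^2-\log(1+t\delta_j)\Bigr\}.
\]
The sum $\sum_j\delta_jw_j^2$ has mean $0$ and variance $2$. Hence
\[
\sup_{t\le t_0}\Bigl|\sum_j\frac{t\delta_j}{1+t\delta_j}\,w_j^2\Bigr|
\le t_0\Bigl|\sum_j\delta_jw_j^2\Bigr|+2t_0^2\sum_j\delta_j^2w_j^2=O_P(1).
\]
Expanding the first logarithm in \eqref{Ltilde} now shows that $\widetilde L(\lambda,w)=L(t,\delta)+o_P(1)$, uniformly in $t\le t_0$.

Let $L_+(t)$ be the part of $L(t,\delta)$ that comes from the indices with $\delta_j\ge0$. Put $\zeta=\sum_{\delta_j<0}\delta_j(w_j^2-1)$ and $d=\sum_{\delta_j<0}\delta_j^2$. The negative $\delta_j$ are at most $\kappa$ in absolute value, so a Taylor expansion gives, uniformly in $t\le t_0$,
\begin{equation} \label{flip}
\begin{aligned}
L(t,\delta)&=L_+(t)+t\zeta-t^2d/2+o_P(1),\\
L(t,|\delta|)&=L_+(t)-t\zeta-t^2d/2+o_P(1),
\end{aligned}
\end{equation}
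where $|\delta|=(|\delta_1|,\dots,|\delta_n|)$. Along a subsequence $d$ converges. By Lindeberg's theorem, $\zeta$ and $-\zeta$ then have the same centered normal limit, possibly degenerate. We can therefore couple $\zeta$ with a copy $\zeta'$ of $-\zeta$ so that $\zeta-\zeta'=o_P(1)$ and $(\zeta,\zeta')$ is independent of $L_+$. Now $\sup_{t\ge0}L(t,|\delta|)$ is a statistic of the form \eqref{T}. Theorem \ref{thm-main}, \eqref{flip} and the continuity of $\Pb(\sqrt{\cdot}\,)$ at $x>0$ give
\begin{equation} \label{near}
\limsup\PP\Bigl(\sup_{\lambda\le\lambda_0}\widetilde L(\lambda,w)>x\Bigr)\le\Pb(\sqrt x).
\end{equation}

For the range $t\ge t_0$ we use \eqref{ville}. The same expansion as before yields $\widetilde L(\lambda_0,w^{\lambda_0})=J+o_P(1)$, where $J=\sum_j\{t_0\delta_jw_j^2-\log(1+t_0\delta_j)\}$. Furthermore,
\[
\E e^{-J/4}=\prod_j\Bigl\{1+\frac{t_0^2\delta_j^2}{4(1+t_0\delta_j)}\Bigr\}^{-1/4}
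\le\Bigl\{1+\frac{t_0^2}{4(1+t_0)}\Bigr\}^{-1/4}.
\]
By \eqref{ville}, \eqref{near} and Markov's inequality,
\[
\limsup\PP(\widetilde T>x)\le\Pb(\sqrt x)+e^{(x+1)/4}\Bigl\{1+\frac{t_0^2}{4(1+t_0)}\Bigr\}^{-1/4}.
\]
Letting $t_0\to\infty$ proves the upper bound in (c).

For the lower bound, let half of the eigenvalues be $0$ and half be $2/\sqrt n$. Then $\kappa=n^{-1/2}$ and $\delta_j=\pm n^{-1/2}$. At $t=\sqrt{2x}$, the variable $L(t,\delta)$ converges in law to $\mathcal N(-x,4x)$. Hence $\liminf\PP(\widetilde T>x)\ge\Pb(\sqrt x)$. \qed

\end{document}
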